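\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,xspace}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Nat}{\mathbb N}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\ltl}{{\sc ltl}\xspace}
\newcommand{\msou}{{\sc mso+u}\xspace}
\newcommand{\twoexp}{{\sc 2ExpTime}\xspace}
\newcommand{\X}{\mathsf X\,}
\newcommand{\F}{\mathsf F\,}
\newcommand{\G}{\mathsf G\,}
\newcommand{\Fp}{\mathsf{F_P}\,}
\newcommand{\U}{\mathbin{\mathsf U}}
\newcommand{\R}{\mathbin{\mathsf R}}
\newcommand{\sched}{\mathit{sched}}
\newcommand{\short}{\mathit{short}}
\newcommand{\red}{\mathit{red}}
\newcommand{\blue}{\mathit{blue}}
\newcommand{\rd}[1]{{?#1}}
\newcommand{\wt}[1]{{!#1}}
\begin{document}

\title{Prompt assume-guarantee synthesis for one\\ asynchronous process is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
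We consider synthesis of a single asynchronous process from an assume-guarantee specification in prompt \ltl. Such a specification says that if the environment meets its deadlines with some unknown bound, then so does the process, possibly with a bigger bound. Jacobs, Tentrup and Zimmermann asked whether realisability is decidable in this setting. We prove that it is undecidable when the process may use unbounded memory, already for a synchronous process with one hidden input bit. We also prove that it is \twoexp-complete when the process must be finite-state, a case for which only a semi-decision procedure was known. Together, the two results answer the question under both of its readings.
\end{abstract}

\section{Introduction}
By a theorem of Pnueli and Rosner~\cite{PR89}, one can decide whether an \ltl formula is realised by some reactive process. This remains true if some inputs are hidden from the process~\cite{KV00}, or if the process runs only when a scheduler allows it~\cite{SF06}. We study what happens when the specification also talks about bounded delays.

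Formulas of \emph{prompt \ltl} are built from propositions and their negations using $\land$, $\lor$, the \ltl operators next $\mathsf X$, until $\mathsf U$ and release $\mathsf R$, and the operator
\begin{align*}
	\Fp \theta.
\end{align*}
A formula is evaluated in an infinite word $\pi$ together with a bound $k \in \Nat$, and $\Fp\theta$ holds in position $t$ if $\theta$ holds in one of the positions $t,\ldots,t+k$. We write $(\pi,k)\models\theta$ if $\theta$ holds in position $0$. Increasing the bound preserves truth. We use $\mathsf F$ and $\mathsf G$ as usual, and we allow implications whose premise does not contain $\mathsf{F_P}$.

The propositions are divided into visible inputs $I$, hidden inputs $H$, outputs $O$, and a proposition $\sched$, which says that the process is scheduled. A \emph{strategy} is a function
\begin{align*}
	f : (2^I)^* \to 2^O.
\end{align*}
A \emph{trace} of $f$ is an infinite word where the outputs in each position $t$ are the value of $f$ on the sequence of visible inputs from those positions before $t$ that satisfy $\sched$. The inputs and $\sched$ are arbitrary; we think of them as chosen by an environment. A \emph{specification} is a pair $\langle\varphi,\psi\rangle$ of prompt \ltl formulas, called the assumption and the guarantee. The strategy $f$ \emph{realises} it if for every $k$ there is some $l$ such that
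\begin{align*}
	(\pi,k)\models\varphi \quad\text{implies}\quad (\pi,l)\models\psi \qquad\text{for all traces $\pi$ of $f$.}
\end{align*}
A typical assumption is $\G\Fp\sched$, which says that the process is scheduled with bounded gaps. If the assumption contains the conjunct $\G\sched$, then we call the specification \emph{synchronous}. Our main result is that realisability cannot be decided.

\begin{theorem}\label{thm:main}
It is undecidable whether a given specification is realised by some strategy. This holds in each of the following special cases:
\begin{enumerate}[(a)]
	\item\label{it:sync} the specification is synchronous and there is one hidden input;
	\item\label{it:async} there are no hidden inputs.
\end{enumerate}
\end{theorem}

A strategy is \emph{finite-state} if it is computed by a finite Moore machine. For such strategies the answer is the opposite one.

\begin{theorem}\label{thm:finite}
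Deciding whether a given specification is realised by some finite-state strategy is \twoexp-complete.
\end{theorem}

\paragraph*{Background.} Temporal operators with unknown bounds were introduced in~\cite{AETP01}. Prompt \ltl comes from~\cite{KPV09}, where it was shown that model checking, assume-guarantee model checking, and realisability of a single formula are no harder than for \ltl. Assume-guarantee realisability is more difficult, because of the alternation ``for every $k$ there is some $l$''. For a synchronous process that sees all inputs, it was open for a decade, until it was proved \twoexp-complete in~\cite{FMMV20}. Games of perfect information are also decidable for winning conditions in weak monadic second-order logic with the unbounding quantifier~\cite{Boj14}.

Imperfect information was considered by Jacobs, Tentrup and Zimmermann~\cite{JTZ16,JTZ18}. They observed that in asynchronous systems one cannot avoid assumptions, since a scheduler that is merely fair can make the process miss every deadline. They introduced the problem defined above, for any number of processes, and gave a semi-decision procedure for it. With two or more processes the problem is undecidable already for \ltl~\cite{SF06}, and they left open the case of one process. Their definition asks for a finite-state strategy, but they also showed that some specifications are realised only with infinite memory. Infinite memory is natural here: the usual way to cope with an unknown bound is to keep increasing a timeout~\cite{DLS88,CT96}. Theorem~\ref{thm:finite} answers their question as it is literally stated, and Theorem~\ref{thm:main} answers it for unrestricted strategies.

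The idea behind Theorem~\ref{thm:main} is due to Boja\'nczyk, Parys and Toru\'nczyk~\cite{BPT16}, who used it to prove undecidability of \msou. They showed that knowing which coordinates are bounded is enough to compare the dimensions of vectors, so that a dimension can store an exact number. Their formulas use several nested quantifiers over infinite sets, which we do not have. In our proof, the environment supplies vectors whose coordinates have very different magnitudes, and the hidden input selects the magnitude that is being tested. This gives only an inequality between dimensions, and so the machine that we simulate suffers from insertion errors. To deal with them we use a known technique for faulty machines~\cite{May03,OW06,DL09}. Related undecidability results are known for synthesis from one-clock automata~\cite{LLPP26}, but such automata can test values for equality, which prompt \ltl cannot do. The proof of Theorem~\ref{thm:finite} is independent, and builds on the pumping argument from~\cite{KPV09}.

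\section{Weighted words}
Define a \emph{weighted word} to be a pair $(u,\mathbf x)$, where $u=u_1\cdots u_d$ is a finite word and $\mathbf x=(x_1,\ldots,x_d)$ is a vector of natural numbers. We write $u\sqsubseteq v$ if $u$ can be obtained from $v$ by deleting letters. A word is \emph{stutter-free} if every two consecutive letters in it are different.

Let $k\le l$. We say that $(v,\mathbf y)$ is a \emph{$(k,l)$-copy} of $(u,\mathbf x)$ if the following holds. If $x_i$ is the first coordinate of $\mathbf x$ that is bigger than $k$, and it is also bigger than $l$, then there is some $j$ such that
\begin{align*}
	v_j=u_i, \qquad y_j>k, \qquad y_1,\ldots,y_{j-1}\le l.
\end{align*}
Roughly speaking, the first big coordinates of the two vectors carry the same letter. The two vectors may have different dimensions.

Consider a function $\lambda:\Nat\to\Nat$ with $\lambda(k)\ge k$ for all $k$. A \emph{$\lambda$-copy} is a weighted word that is a $(k,\lambda(k))$-copy for every $k$. Define the \emph{scale} of $\lambda$ to be the increasing sequence
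\begin{align*}
	z_0=0, \qquad z_i=\lambda(z_{i-1})+1.
\end{align*}
It is shown in~\cite{BPT16} that the identity on $\Nat^d$ cannot be imitated, as far as boundedness is concerned, by vectors of dimension $d-1$. The following lemma is a variant of that result for a single vector, which also keeps track of letters and their order.

\begin{lemma}\label{lem:copy}
Let $z_0,z_1,\ldots$ be the scale of $\lambda$, and let $u$ be a stutter-free word of length $d$. If $(v,\mathbf y)$ is a $\lambda$-copy of $(u,(z_1,\ldots,z_d))$, then $u\sqsubseteq v$.
\end{lemma}
\begin{proof}
Let $i\in\set{1,\ldots,d}$ and take $k=z_{i-1}$. The first of the numbers $z_1,\ldots,z_d$ that is bigger than $k$ is $z_i$, and this number is also bigger than $\lambda(k)=z_i-1$. Therefore there is some $j(i)$ such that
\begin{align*}
	v_{j(i)}=u_i, \qquad y_{j(i)}>z_{i-1}, \qquad y_j<z_i \text{ for all } j<j(i).
\end{align*}
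Suppose that $i<d$. We have $y_{j(i+1)}>z_i$, while all coordinates before $j(i)$ are smaller than $z_i$. It follows that $j(i+1)\ge j(i)$. Equality is impossible, because $u_i\neq u_{i+1}$. Hence $j(1)<\cdots<j(d)$, and these positions of $v$ spell $u$.
\end{proof}

\section{Encoding a Turing machine}
We apply Lemma~\ref{lem:copy} to force a strategy to repeat a word that it has produced earlier. The strategy will be able to insert letters when doing so. We begin with a rewriting problem where such insertions do not help.

Consider a deterministic Turing machine with a one-way infinite tape, which is started on the blank tape. Call it \emph{bounded} if its head visits finitely many cells. The halting problem reduces to boundedness, by making the machine count its steps on the tape.

A \emph{configuration of size $n\ge 1$} is a word of length $n$ that describes the first $n$ cells, one of which has the head. Each letter stores the tape symbol, the state if the head is present, and the parity of the position. Thanks to the parity, configurations are stutter-free. We write $\Sigma$ for this alphabet, $c_n$ for the initial configuration of size $n$, and $c_0$ for the empty word $\varepsilon$. For a configuration $v$ of size $n$, we write $v\to u$ in the following two cases:
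\begin{itemize}
	\item the machine makes a step that keeps the head in the first $n$ cells, and $u$ is the resulting configuration of size $n$;
	\item the machine makes a step that moves the head to cell $n+1$, and $u=c_{n-1}$.
\end{itemize}
In other words, a machine that runs out of space is restarted with one cell less.

\begin{lemma}\label{lem:rewrite}
If the machine is unbounded, then $c_n\to^*\varepsilon$ for every $n$. If it is bounded, then there is some $m$ such that no sequence of the form
\begin{align}\label{eq:faulty}
	u_0\sqsubseteq v_1\to u_1\sqsubseteq v_2\to\cdots\sqsubseteq v_r\to u_r=\varepsilon
\end{align}
begins with a word $u_0$ of length bigger than $m$.
\end{lemma}
\begin{proof}
An unbounded machine eventually leaves the first $n$ cells. Therefore $c_n\to^* c_{n-1}$ for all $n\ge 1$, which gives the first part.

Suppose now that the head never leaves the first $m\ge 1$ cells. Let $C$ be the set of words reachable from $c_m$ via $\to$. All of them have length $m$. Toward a contradiction, consider a sequence~\eqref{eq:faulty} with $|u_0|>m$, and let $j$ be the last index with $|u_j|>m$. We show by induction that $u_i\in C$ for all $i>j$, which contradicts $u_r=\varepsilon$.

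The word $u_{i-1}$ is either longer than $m$ or in $C$, and so $|v_i|\ge m$. If $|v_i|>m$, then the step $v_i\to u_i$ decreases the length to at most $m$. This is only possible when $|v_i|=m+1$ and $u_i=c_m$. If $|v_i|=m$, then $u_{i-1}$ is in $C$ and is equal to $v_i$. In both cases $u_i\in C$.
\end{proof}

\paragraph*{Actions and slots.} We now describe how a trace represents a sequence~\eqref{eq:faulty}. Define an \emph{action} to be a read $\rd a$ or a write $\wt a$, with $a\in\Sigma$, or a separator $\#$. Define the \emph{code} of a step $a_1\cdots a_n\to a'_1a'_2\cdots$ to be the sequence of actions
\begin{align*}
	\rd{a_1}\ \wt{a'_1}\ \rd{a_2}\ \wt{a'_2}\ \cdots,
\end{align*}
which ends with $\wt{a'_n}$, or with $\rd{a_n}$ in the case of a restart. The codes form a regular language. Therefore the following language, call it $\Lambda$, is also regular. It consists of the words
\begin{align}\label{eq:rounds}
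	w_0\,\#\,w_1\,\#\cdots\#\,w_r\,\# \qquad\text{with } r\ge 1,
\end{align}
where $w_0$ is the sequence of writes that spells some $c_n$ with $n\ge1$, the words $w_1,\ldots,w_r$ are codes of steps, and $w_r$ has no writes. Note that $\Lambda$ does not relate the writes in $w_{j-1}$ to the reads in $w_j$.

We use two visible inputs $e$ and $g$, and one hidden input $h$. The outputs are the actions, a proposition $b$, and the states of a deterministic automaton for $\Lambda$. A trace is cut into intervals called \emph{slots}, with a new slot beginning in each position that satisfies $b$. The \emph{duration} of a slot is its number of positions minus one. In the first position of a slot, the formula
\begin{align*}
	\short \ =\ \Fp\X b
\end{align*}
says that the duration is at most the bound. A slot is called \emph{marked} if its first position satisfies $h$. The assumption is the formula
\begin{align*}
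	\varphi\ =\ \G(h\Rightarrow\short),
\end{align*}
which does not depend on the machine. It allows the environment to mark only short slots. In the next lemma we consider only traces where $\sched$ always holds, which is the same as adding $\G\sched$ to the assumption.

\begin{lemma}\label{lem:reduction}
For every Turing machine one can compute a guarantee $\psi$ with the following properties.
\begin{enumerate}
	\item If the machine is unbounded, then $\langle\varphi,\psi\rangle$ is realised by a computable strategy, with $l=k$.
	\item If the machine is bounded, then $\langle\varphi,\psi\rangle$ is not realised by any strategy.
\end{enumerate}
\end{lemma}
\begin{proof}
The guarantee has the form
\begin{align*}
	\psi\ =\ \psi_{\mathrm{slot}}\land\big((\G\F e\land\F g)\Rightarrow(\psi_{\mathrm{run}}\land\psi_{\mathrm{copy}})\big).
\end{align*}
The \ltl formula $\psi_{\mathrm{slot}}$ says that:
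\begin{itemize}
	\item position $0$ satisfies $b$;
	\item each position has exactly one action, which is the same throughout a slot;
	\item slots with action $\#$ have one position;
	\item a position with a write action is the last one in its slot if and only if it satisfies $e$.
\end{itemize}
Thus the environment chooses the durations of write slots, and the strategy chooses the durations of read slots. The separators split the trace into \emph{rounds}, which we number from $0$.

The \ltl formula $\psi_{\mathrm{run}}$ says that there is no separator up to and including the first position with $g$, and that the actions of some initial sequence of slots spell a word from $\Lambda$. To express the second condition, we require each slot to carry the state reached by the automaton for $\Lambda$ after the actions up to this slot, and we require some state to be accepting.

The formula $\psi_{\mathrm{copy}}$ says the following about every round.
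\begin{itemize}
	\item[$(*)$] Suppose that the round has an unmarked write slot, and that the first such slot has action $\wt a$ and is not short. Then the next round has an unmarked slot with action $\rd a$, such that all earlier read slots of that round are short.
\end{itemize}
Let $\mathit{read}$ and $\mathit{write}$ be the disjunctions of all reads and of all writes. Define
\begin{align*}
	\alpha &= b\land\mathit{write}\land\neg h,\\
	\theta_a &= \big(\neg\#\land((b\land\mathit{read})\Rightarrow\short)\big)\U(b\land\rd a\land\neg h),\\
	\chi &= \short\lor\bigvee_{a\in\Sigma}\Big(\wt a\land\big(\neg\#\U(\#\land\X\theta_a)\big)\Big),\\
	\xi &= (\#\lor\alpha)\R(\alpha\Rightarrow\chi).
\end{align*}
In the beginning of a round, $\xi$ says that $\chi$ holds in the first position of the round that satisfies $\alpha$, if there is one. On traces satisfying $\psi_{\mathrm{slot}}$, this is condition~$(*)$. We put $\psi_{\mathrm{copy}}=\xi\land\G(\#\Rightarrow\X\xi)$. All occurrences of $\short$ are positive, and so $\psi$ is a formula of prompt \ltl.

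\medskip
Suppose that the machine is unbounded. The strategy maintains $b$ and the states of the automaton as required above. In round $0$ it writes the letters of the initial configuration, and it ends the round as soon as a slot is completed and $g$ has been seen. It has then written $u_0=c_n$ for some $n\ge1$. By Lemma~\ref{lem:rewrite} there is a sequence
\begin{align*}
	u_0\to u_1\to\cdots\to u_r=\varepsilon.
\end{align*}
In round $j\in\set{1,\ldots,r}$ the strategy plays the code of $u_{j-1}\to u_j$. It gives the $i$-th read slot exactly the duration that the $i$-th write slot had in round $j-1$. After round $r$ it outputs separators forever.

All traces of this strategy satisfy $\psi_{\mathrm{slot}}$. Consider a trace that satisfies $\G\F e\land\F g$, and satisfies $\varphi$ with bound $k$. All rounds in it are finite, and $\psi_{\mathrm{run}}$ holds. We check~$(*)$ with the same bound $k$. Suppose that the first unmarked write slot of some round is its $i$-th write slot, and has duration bigger than $k$. The $i$-th read slot of the next round has the same letter and the same duration, so by $\varphi$ it is not marked. The earlier read slots have the same durations as the earlier write slots. These write slots are marked, and so their durations are at most $k$. This proves item~1.

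\medskip
Suppose now that the machine is bounded, with $m$ as in Lemma~\ref{lem:rewrite}, and that some strategy $f$ realises $\langle\varphi,\psi\rangle$. For each $k$, let $\lambda(k)\ge k$ be a bound for the guarantee that works for $k$. Let $z_0,z_1,\ldots$ be the scale of $\lambda$. Observe that all traces of $f$ satisfy $\psi_{\mathrm{slot}}$, because erasing $h$ from a trace makes $\varphi$ true and does not change the outputs.

We choose the visible inputs as follows. The input $g$ holds from position
\begin{align*}
	T=(z_1+1)+\cdots+(z_m+1)
\end{align*}
onwards. The input $e$ holds in all positions outside write slots, and in the $i$-th write slot of a round it holds after exactly $z_i$ positions without $e$. This is a correct inductive definition, since the outputs in a position depend only on earlier inputs. As a result, $\G\F e\land\F g$ holds, and the $i$-th write slot of every round has duration $z_i$.

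For $k\in\Nat$, define $\pi_k$ to be the trace of $f$ with these visible inputs, where $h$ holds exactly in the first positions of slots of duration at most $k$. Since $h$ is hidden, the outputs of $\pi_k$ do not depend on $k$. We have $(\pi_k,k)\models\varphi$, and therefore $\pi_k$ satisfies $\psi_{\mathrm{run}}$ and $\psi_{\mathrm{copy}}$ with bound $\lambda(k)$.

By $\psi_{\mathrm{run}}$, the actions begin with a word of the form~\eqref{eq:rounds}. Let $u_j$ be the word written in round $j$, and let $v_j$ be the word read in it. By definition of $\Lambda$, we have $v_j\to u_j$ for $j\in\set{1,\ldots,r}$, and $u_r=\varepsilon$. Round $0$ has only write slots and contains position $T$, hence $|u_0|>m$.

Let $j\in\set{1,\ldots,r}$. View $u_{j-1}$ and $v_j$ as weighted words, with the weights being the durations of slots. In $\pi_k$, a slot is unmarked if and only if its duration is bigger than $k$. Therefore, condition~$(*)$ in $\pi_k$ with bound $\lambda(k)$ says that $v_j$ is a $(k,\lambda(k))$-copy of $u_{j-1}$. This holds for every $k$, with the same two weighted words. The word $u_{j-1}$ is stutter-free and its weights are $z_1,z_2,\ldots$, so Lemma~\ref{lem:copy} gives $u_{j-1}\sqsubseteq v_j$. We have found a sequence~\eqref{eq:faulty} with $|u_0|>m$, which contradicts the choice of $m$.
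\end{proof}

The above lemma proves case~(\ref{it:sync}) of Theorem~\ref{thm:main}. For case~(\ref{it:async}), we put the hidden input in the positions where the process is not scheduled.

\begin{lemma}\label{lem:async}
For the specification in Lemma~\ref{lem:reduction}, one can compute a specification without hidden inputs that is realised by the same strategies.
\end{lemma}
\begin{proof}
Call a trace \emph{alternating} if $\sched$ holds exactly in the even positions. This is expressed by an \ltl formula $\mathit{alt}$. For an alternating trace $\pi$ without hidden inputs, define $\pi'$ by keeping only the even positions, and adding $h$ to position $t$ when $\pi$ has $e$ in position $2t+1$. As $\pi$ ranges over the alternating traces of a strategy, $\pi'$ ranges over its traces with hidden input $h$ in which $\sched$ always holds.

For a formula $\theta$, define $\hat\theta$ by replacing the literals $h$ and $\neg h$ with $\X e$ and $\X\neg e$, and translating the temporal operators as follows:
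\begin{align*}
	\X\theta &\ \mapsto\ \X\X\hat\theta, &
	\theta_1\U\theta_2 &\ \mapsto\ (\sched\Rightarrow\hat\theta_1)\U(\sched\land\hat\theta_2),\\
	\Fp\theta &\ \mapsto\ \Fp(\sched\land\hat\theta), &
	\theta_1\R\theta_2 &\ \mapsto\ (\sched\land\hat\theta_1)\R(\sched\Rightarrow\hat\theta_2).
\end{align*}
By induction on the formula, $\hat\theta$ holds in position $2t$ of $\pi$ with bound $k$ if and only if $\theta$ holds in position $t$ of $\pi'$ with bound $\lfloor k/2\rfloor$. It follows that $\langle\mathit{alt}\land\hat\varphi,\hat\psi\rangle$ is the required specification.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}. Since the set of unbounded machines is not recursively enumerable, neither is the set of realisable specifications. In particular, the semi-decision procedure of~\cite{JTZ18} has no complete counterpart for unrestricted strategies.

\section{Finite-state strategies}
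The strategy in Lemma~\ref{lem:reduction} stores arbitrarily big durations. We now prove Theorem~\ref{thm:finite}, by showing that for finite-state strategies, both bounds can be replaced by an $\omega$-regular game. The general method of replacing ``arbitrarily long'' with ``infinite'' in a game that has finite-memory strategies is well known, see e.g.~\cite{Boj15}.

A \emph{colouring} of a word is obtained by adding a fresh proposition $c$. A \emph{block} is a maximal interval where the value of $c$ is constant. The colouring is \emph{$k$-bounded} if all blocks have length at most $k$, and \emph{$k$-spaced} if all blocks are finite and have length at least $k$. We use the following result.

\begin{lemma}[{\cite[Lemma 2.1]{KPV09}}]\label{lem:colour}
For every prompt \ltl formula $\theta$ one can compute an \ltl formula $\theta^c$, with linearly many subformulas, such that for every word $\pi$ and every $k\ge1$:
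\begin{enumerate}
	\item if $(\pi,k)\models\theta$, then all $k$-spaced colourings of $\pi$ satisfy $\theta^c$;
	\item if some $k$-bounded colouring of $\pi$ satisfies $\theta^c$, then $(\pi,2k)\models\theta$.
\end{enumerate}
\end{lemma}

Fix a specification $\langle\varphi,\psi\rangle$. As in~\cite{KPV09}, we use two colourings, given by propositions $\red$ and $\blue$. Let $\mathcal N$ be a nondeterministic B\"uchi automaton for the \ltl formula
\begin{align*}
	\varphi^{\red}\land\neg\psi^{\blue}\land\G\F\blue\land\G\F\neg\blue.
\end{align*}
It can be chosen of exponential size~\cite{VW94}, and with a transition for every state and letter. Define a \emph{$(k,l)$-counterexample} to a strategy to be a trace of the strategy, together with a $k$-bounded red colouring and an $l$-spaced blue colouring, which is accepted by $\mathcal N$.

\begin{lemma}\label{lem:counterexample}
A strategy does not realise $\langle\varphi,\psi\rangle$ if and only if there is some $k\ge1$ such that the strategy has a $(k,l)$-counterexample for every $l\ge1$.
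\end{lemma}
\begin{proof}
If the strategy does not realise the specification, then there is some $k\ge1$ such that for every $l$, some trace satisfies $\varphi$ with bound $k$ and violates $\psi$ with bound $2l$. Colour this trace with red blocks of length exactly $k$ and blue blocks of length exactly $l$. By Lemma~\ref{lem:colour}, the result is a $(k,l)$-counterexample. Conversely, by the same lemma, the trace in a $(k,l)$-counterexample satisfies $\varphi$ with bound $2k$ and violates $\psi$ with bound $l$.
\end{proof}

\paragraph*{The lock game.} Consider a strategy given by a Moore machine $\mathcal S$, which may be infinite. A \emph{vertex} consists of a state of $\mathcal S$, a state of $\mathcal N$, and values of the two colours. There is also an initial vertex, which has the initial states and no colours. To make a \emph{move} from a vertex, one chooses the inputs, the value of $\sched$, and new values of the colours. Together with the output of the current state of $\mathcal S$, these form a letter, and one also chooses a transition of $\mathcal N$ over this letter. The target of the move consists of the new colours, the target of the transition, and the next state of $\mathcal S$, which is the same state if $\sched$ is false. Thus an infinite sequence of moves from the initial vertex is a coloured trace together with a run of $\mathcal N$. The first move is not considered to change any colour.

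The \emph{lock game} of $\mathcal S$ has two players, Refuter and Keeper. A position is a vertex together with a lock, which is open or closed. The game begins in the initial vertex, with the lock closed. In each turn, Keeper may open the lock, and then Refuter makes a move. A move that changes the value of $\blue$ is allowed only when the lock is open, and it closes the lock. Refuter wins a play if both of the following conditions hold:
\begin{enumerate}[(i)]
	\item\label{it:red} the value of $\red$ changes infinitely often;
	\item\label{it:lock} if infinitely many moves are made with the lock open, then the run of $\mathcal N$ is accepting.
\end{enumerate}
This condition is $\omega$-regular. If $\mathcal S$ is finite, then one of the players has a winning strategy with finite memory~\cite{BL69}.

\begin{lemma}\label{lem:game}
A finite Moore machine realises $\langle\varphi,\psi\rangle$ if and only if Keeper wins its lock game.
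\end{lemma}
\begin{proof}
We show that Refuter wins if and only if the condition in Lemma~\ref{lem:counterexample} holds.

Suppose that Refuter wins. Fix a winning strategy for him with finite memory, and let $k$ be the number of pairs (position of the game, memory state). In every play consistent with this strategy, the red colouring is $k$-bounded. Indeed, otherwise some pair would appear twice within one red block, and by repeating forever the choices made in between, Keeper would violate~(\ref{it:red}). For $l\ge1$, consider the play where Keeper opens the lock exactly when the current blue block reaches length $l$. Infinitely many moves are made with the lock open, and so the run is accepting by~(\ref{it:lock}). In particular all blue blocks are finite, and they have length at least $l$. This play gives a $(k,l)$-counterexample.

Conversely, suppose that for some $k$ there are $(k,l)$-counterexamples for all $l$. Let $D$ be the number of vertices, and take a counterexample for $l=Dk+1$. Together with an accepting run, it gives an infinite sequence of moves. Consider a blue block that begins in position $t$. It contains the positions
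\begin{align*}
	t,\ t+k,\ \ldots,\ t+Dk,
\end{align*}
and the moves for some two of them have the same target. Hence the block contains a cycle of at least $k$ moves that does not change $\blue$. This cycle changes $\red$, because the red colouring is $k$-bounded. Choose one such cycle in each blue block.

Refuter follows the sequence of moves, except that after completing a chosen cycle, he goes around it again as long as the lock is closed. This is legal, since an open lock stays open until $\blue$ changes. If some cycle is repeated forever, then $\red$ changes infinitely often and the lock is eventually always closed, so Refuter wins. Otherwise, the play is obtained from the original sequence by repeating each chosen cycle finitely many times. It therefore has infinitely many changes of $\red$ and infinitely many accepting states, and Refuter wins as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
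View a strategy as a tree with nodes $(2^I)^*$ and labels in $2^O$. This tree is an infinite Moore machine, and so it has a lock game. The finite-state strategies are exactly the regular trees. If a finite Moore machine unfolds to a tree, then the two lock games have the same winner, because the unfolding preserves the available moves and the winning condition.

The set of trees where Keeper wins is recognised by an alternating parity automaton $\mathcal A$, whose acceptance game is the lock game. A state of $\mathcal A$ stores the state of $\mathcal N$, the colours, the lock, and the state of a fixed deterministic parity automaton for Keeper's winning condition. The choices of Keeper are disjunctions and the choices of Refuter are conjunctions. In a move with $\sched$, the automaton goes to the child given by the visible inputs. In a move without $\sched$, it stays in the current node. The size of $\mathcal A$ is exponential in the size of the specification.

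Staying in a node is allowed in two-way alternating parity automata. For these automata, emptiness is decidable in exponential time, and every nonempty automaton accepts a regular tree~\cite{Var98}. By Lemma~\ref{lem:game}, a regular tree is accepted by $\mathcal A$ if and only if it realises the specification. Therefore the specification is realised by a finite-state strategy if and only if $\mathcal A$ is nonempty, which can be checked in doubly exponential time.

For the lower bound, take no hidden inputs, the assumption $\G\sched$, and a guarantee in \ltl. This is \ltl realisability, which is \twoexp-hard~\cite{Ros92}, and for which finite-state strategies are sufficient~\cite{PR89}.
\end{proof}

\end{document}
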